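\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}

\title{Bayesian-Optimal Project Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agent privately knows which projects are available, and he can hide projects but cannot invent them. A principal with a prior belief commits to a lottery over the projects he proposes. We find her optimal mechanism, with no restriction on proposals or randomization, for every log-submodular prior. This class includes Poisson and binomial numbers of i.i.d.\ projects, and independent heterogeneous sources of projects. Payoffs are arbitrary, and each project may itself offer a set of options. The agent's payoff is determined by the sign of a virtual slope of the payoff frontier, which is given by an explicit recursion. When projects are available independently, the solution has a closed form. Under a Poisson prior with a positive density, every bound on the number of proposed projects strictly hurts the principal.
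\end{abstract}

\section{Introduction}

A firm that seeks approval for a merger knows which other mergers it could have arranged. A division that asks for funds knows which other investments it has found. The decision maker can evaluate what she is shown, but she does not see what is withheld. What rule should she commit to?

\citet{AV} posed this problem and found the best \emph{permission set}: the agent proposes one project, which is either approved or rejected. They also gave examples in which lotteries, or lists of several projects, do better. The best mechanism overall has remained unknown. The difficulty is that the agent's type is a set. Types are not linearly ordered, and each type can imitate any of its subsets.

Later work has avoided this difficulty in three ways. \citet{GS} regard the Bayesian problem as intractable and minimize worst-case regret instead. \citet{KK} keep the prior and look for approximations. \citet{GL} keep the prior and assume that the possible types are nested. This paper solves the Bayesian problem exactly for a class of non-nested priors that includes the leading specifications in this literature.

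\paragraph{Main results.}
A set of projects generates a concave frontier, which gives the principal's best payoff when the agent receives payoff $t$. The slope of the frontier at $t$ is her direct gain from giving him slightly more than $t$. Doing so also has an indirect cost, since every larger set must then receive more than $t$ as well. We show that, at each level $t$, only one deviation per type has to be priced: hiding the project that holds up the frontier from the left. Subtracting the cost of these deviations gives a \emph{virtual slope}.

Theorem~\ref{th:main} shows that the integral of the positive virtual slopes gives an upper bound on the principal's payoff under any prior. The bound is attained when the prior is \emph{negatively dependent}, meaning that the presence of some projects never raises the odds of another. The optimal mechanism gives the agent the highest $t$ at which some part of his proposal has a positive virtual slope. Payoffs need only be bounded, and no ironing is required. Among full-support priors on a finite domain, the negatively dependent ones are exactly those for which the bound is attained for all payoffs (Proposition~\ref{pr:converse}).

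Theorem~\ref{th:ind} gives a closed form when projects are available independently. To decide whether the agent should get more than $t$, the principal keeps the proposed projects that he values above $t$. She replaces the others with a fresh draw from the prior, and asks whether the expected slope at $t$ is positive.

The solution differs from the regret-minimizing one of \citet{GS} in three ways. First, their principal approves for sure any lone project that is good enough for her. Under a Poisson prior with a positive density, almost every lone project is sometimes rejected. Second, two proposals suffice to minimize worst-case regret. Under the same prior, no finite number suffices (Proposition~\ref{pr:simple}). Third, a Bayesian principal may reward the agent for listing a project that neither of them wants, because it is evidence that he is not hiding a better one.

\paragraph{Related literature.}
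The closest papers are \citet{AV}, \citet{GS} and \citet{GL}. The discussion of lists in \citet{AV} concerns two kinds of project. It brings out the informational value of a list and the special place of the Poisson distribution. We take from \citet{GS} and \citet{GL} the reduction of a mechanism to a promised payoff that increases with the proposal. \citet{GL} allow a more general map from disclosed sets to feasible payoffs than we do, but their characterization requires any two types to be ordered by inclusion. Neither result contains the other.

\citet{NW} study approval rules for heterogeneous mergers. A literature in computer science compares delegation with the first best \citep{KK,BD,ABHM}, and \citet{BD} give examples in which lotteries help. That literature bounds worst-case ratios, whereas we identify the optimum for a given prior.

In games with hard evidence \citep{GR,HKP}, solutions for general finite type spaces can be found by maximum flows \citep{Sher} or by iterative searches over families of types \citep{Rap,Jiang}. Splitting a monotone optimization problem into one problem for each level is also known \citep{HQ}. These methods apply to any partial order, and so they do not say in advance which constraints bind. Deriving virtual values from a guess about the binding constraints goes back to \citet{My}; see \citet{CDW} for multidimensional types. Our contribution is to identify the binding constraints, which vary with the level $t$, and to prove that they suffice (Claim~\ref{cl:compare}). The proof of Theorem~\ref{th:ind} uses a simple case of the inequality of \citet{Harris}.

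\section{Model and mechanism}

The domain of possible projects is a standard Borel space $D$. The agent's \emph{type} is the finite set $A\subseteq D$ of available projects. He makes a \emph{proposal} $P\subseteq A$. The principal then chooses a project in $P$ or the default $o\notin D$.

Each $a\in D\cup\{o\}$ comes with a nonempty compact set $C_a\subset\R^2$ of \emph{options}. Having chosen $a$, the principal selects $(u,v)\in C_a$. The agent gets $u$ and the principal gets $v$. The sets $C_a$ are uniformly bounded, with $|v|\le\bar v$, and $a\mapsto C_a$ is Borel for the Hausdorff metric. We normalize the agent's lowest payoff in $C_o$ to zero.

In the \emph{basic model}, which is that of \citet{AV} and \citet{GS}, we have $C_o=\{(0,0)\}$ and $C_a=\{(u(a),v(a))\}$ with $u(a)\ge0$. Larger option sets can describe a project's scale, merger remedies, or bounded transfers. They also cover the case in which a project is an experiment and its options are the decision rules based on it, as in the persuasion application of \citet{GL}.

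A \emph{mechanism} assigns to each proposal a lottery over the options of the proposed projects and of the default. The agent maximizes his expected payoff and follows the principal's recommendation when indifferent. All functions are taken to be measurable.

\subsection{Promises}

Let $C(A)$ be the convex hull of $\bigcup_{a\in A\cup\{o\}}C_a$, and let $\bar u(A)$ be the agent's highest payoff in $C(A)$. The \emph{frontier} of $A$ is
\[
V_A(t)=\max\{v:(t,v)\in C(A)\}.
\]
It is concave and continuous on an interval that contains $[0,\bar u(A)]$. A \emph{promise} is a function $U$ on finite sets such that $0\le U(A)\le\bar u(A)$, and $U(P)\le U(A)$ whenever $P\subseteq A$.

\begin{proposition}[\citealp{GS,GL}]\label{pr:promise}
Under any mechanism, the agent's payoff is a promise $U$, and the principal gets at most $V_A(U(A))$ from type $A$. Conversely, for every promise $U$ there is a mechanism under which each type $A$ proposes $A$ and the payoffs are $(U(A),V_A(U(A)))$.
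\end{proposition}

\begin{proof}
A type can imitate any of its subsets, including $\emptyset$, and its expected payoff pair lies in $C(A)$. Conversely, answer each proposal $P$ with a lottery whose mean is $(U(P),V_P(U(P)))$. Since $U$ is increasing, proposing everything is optimal.
\end{proof}

The first half applies equally if the parties can exchange other messages. The lottery in the second half needs at most two options, because its mean is on the boundary of $C(P)$.

\section{The principal's problem}

We describe the prior by a density. Fix a $\sigma$-finite measure $\nu$ on $D$, and integrate over finite sets by
\[
\int f(A)\,dA=f(\emptyset)+\sum_{n\ge1}\frac1{n!}\int_{a_1,\dots,a_n\text{ distinct}}f(\{a_1,\dots,a_n\})\,d\nu^n .
\]
The prior is given by a function $\mu\ge0$, with $\E f(A)=\int f(A)\mu(A)\,dA$. If $D$ is finite, we take $\nu$ to be counting measure, so that integrals are sums and $\mu(A)$ is the probability of $A$. We assume that
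\begin{equation}\label{eq:reg}
\int(1+|L|)\,\mu(Q\cup L)\,dL<\infty\quad\text{for every finite }Q\subseteq D.
\end{equation}
We call the prior \emph{negatively dependent} if it is log-submodular:
\begin{equation}\label{eq:nd}
\mu(A\cup B)\,\mu(A\cap B)\le\mu(A)\,\mu(B)\quad\text{for all }A,B.
\end{equation}
This is also known as the negative lattice condition \citep{Pem}. Write $A+b$ for $A\cup\{b\}$ and $A-b$ for $A\setminus\{b\}$. For positive $\mu$, condition \eqref{eq:nd} says that the odds $\mu(A+b)/\mu(A)$ of a further project $b$ weakly decrease in $A$. The following priors satisfy \eqref{eq:reg} and \eqref{eq:nd}.
\begin{enumerate}[(a)]
\item \emph{Independent availability.} Either $D$ is finite and projects are available independently, or $A$ is a Poisson process with a finite atomless intensity $\nu$. In both cases \eqref{eq:nd} is an equality.
\item \emph{A random number of i.i.d.\ projects}, as in \citet{AV}. With probability $q_n$ there are $n$ draws from an atomless distribution $\nu$.\footnote{Distinct projects may have the same payoffs, so the distribution of payoffs may have atoms.} Then $\mu(A)=c_{|A|}$, where $c_n=n!\,q_n$. We require $(c_n)$ to be log-concave with no internal zeros. Poisson, binomial, truncated Poisson and deterministic numbers all qualify.
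\item \emph{Independent sources.} Each of finitely many sources $i$ independently yields one project with probability $p_i$, drawn from a distribution $F_i$, and otherwise yields none. The principal can tell which source a project comes from. Take $\nu=\sum_ip_iF_i$. Then $\mu(A)$ is zero if a source appears twice in $A$, and otherwise is the product of $1-p_i$ over the absent sources.
\end{enumerate}

By Proposition~\ref{pr:promise}, the principal chooses a promise to maximize $W(U)=\E V_A(U(A))$. For $t>0$, let $\F_t=\{A:\bar u(A)>t\}$. For $A\in\F_t$, let $s_t(A)$ be the right derivative of $V_A$ at $t$. Concavity gives $\int_0^{\bar u(A)}|s_t(A)|\,dt\le4\bar v$, so Fubini's theorem yields
\begin{equation}\label{eq:levels}
W(U)=\E V_A(0)+\int_0^\infty\!\!\int_{\F_t}\mathbf 1\{U(A)>t\}\,\mu(A)s_t(A)\,dA\,dt .
\end{equation}

\section{Optimal mechanisms}

\subsection{Preliminary intuition}\label{se:pre}

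Consider the basic model. Project $a=(1,1/2)$ is always available. A second source yields $b=(1/2,1)$ with probability $1/4$, a worthless project $d=(0,0)$ with probability $1/2$, and nothing otherwise.

For $t<1/2$, all three types have positive slopes, so each should get at least $1/2$. For $1/2<t<1$, the slope is $1/2$ for $\{a\}$ and $\{a,d\}$, and it is $-1$ for $\{a,b\}$. Raising the promise to $\{a\}$ earns $\frac14\cdot\frac12$ at the margin. It also forces up the promise to $\{a,b\}$, who can hide $b$, and this costs $\frac14$. The net effect is negative. Raising the promise to $\{a,d\}$ has no such cost, because $d$ proves that $b$ is absent.

The principal therefore approves $a$ with probability $1/2$ when it comes alone, approves it for sure when it comes with $d$, and chooses $b$ when $b$ is proposed. She earns $9/16$, whereas single-project proposals would earn at most $1/2$.

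In general, many types can imitate a given type, and each of them can imitate many others. The cost of raising a large type's promise must be charged to its subsets without double counting. The next subsection shows how to do this.

\subsection{Optimal mechanism under negative dependence}

Fix $t>0$ and $B\in\F_t$. The line through $(t,V_B(t))$ with slope $s_t(B)$ supports $C(B)$. The point $(t,V_B(t))$ is a mixture of options on this line, and at least one of them has $u\le t$. The \emph{pivot} of $B$ is a member of $B\cup\{o\}$ that has an option on the line with $u\le t$. We choose $o$ if it qualifies, and otherwise the first qualifying project in a fixed Borel linear order on $D$.

If the pivot is $b\ne o$ and $B-b\in\F_t$, we call $B-b$ the \emph{parent} of $B$ and denote it by $p_t(B)$. Otherwise $B$ has no parent. This makes $\F_t$ a forest. Write $x^+=\max\{x,0\}$ and $x^-=\max\{-x,0\}$. The \emph{virtual slope} of $A\in\F_t$ is given by
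\begin{equation}\label{eq:M}
M_t(A)=\mu(A)s_t(A)-\int_{\{b\notin A:\ p_t(A+b)=A\}}M_t(A+b)^-\,\nu(db).
\end{equation}
If the number of projects is bounded, this is a backward recursion from the largest sets. In general, $M_t$ is the limit of the solutions obtained when $\mu$ is replaced by zero on sets with more than $n$ elements. Claim~\ref{cl:parts} shows that the limit exists and satisfies \eqref{eq:M}. Throughout, $\sup\emptyset=0$.

\begin{theorem}[Negative dependence]\label{th:main}
Let
\[
W^*=\E V_A(0)+\int_0^\infty\!\!\int_{\F_t}M_t(A)^+\,dA\,dt .
\]
\begin{enumerate}[(i)]
\item Under any prior satisfying \eqref{eq:reg}, no mechanism gives the principal more than $W^*$.
\item If the prior is negatively dependent, then
\[
U^*(P)=\sup\{t>0:\ M_t(Q)>0\text{ for some }Q\subseteq P\text{ with }Q\in\F_t\}
\]
is a promise and $W(U^*)=W^*$. Hence it is optimal to answer each proposal $P$ with a lottery whose mean is $(U^*(P),V_P(U^*(P)))$.
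\item If the prior is negatively dependent, every optimal promise $U$ satisfies $U(A)\ge U^*(A)$ almost surely.
\end{enumerate}
\end{theorem}

The first term in \eqref{eq:M} is the direct gain from lifting type $A$ above $t$. The second is the loss on the types that turn into $A$ by hiding their pivot. Such a type is counted only if the principal would not lift it for its own sake. In subsection~\ref{se:pre}, $M_t(\{a\})=-1/8$ and $M_t(\{a,d\})=1/4$ for $1/2<t<1$.

Statement (i) uses only one incentive constraint per type and level, and treats the levels separately. The substance of the theorem is that the remaining constraints cost nothing. The reason is as follows. Suppose that $Q$ has a positive virtual slope, and add projects that do not lower its slope. The added projects make hidden projects less likely, by negative dependence. They also make hidden pivots less harmful, by the geometry of the frontier. So the larger set is worth lifting too.

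In the basic model the recursion simplifies. Call a project \emph{high} if $u(a)>t$ and \emph{low} otherwise, and write $A_{>t}$ and $A_{\le t}$ for the two parts of $A$. For a nonempty set $H$ of high projects, and for $b$ low or $b=o$, let
\[
\sigma_H(b)=\max_{a\in H}\frac{v(a)-v(b)}{u(a)-u(b)} .
\]
The supporting line at $t$ passes through a high project and through a low project or the default. Hence, for any finite set $L$ of low projects,
\begin{equation}\label{eq:minmax}
s_t(H\cup L)=\min_{b\in L\cup\{o\}}\sigma_H(b),
\end{equation}
and the pivot attains the minimum. In particular, adding high projects weakly raises the slope, and adding low projects weakly lowers it.

For example, take prior (b) and suppose that $(u,v)$ has a density. Fix $t$ and $H=A_{>t}$, and let $\Phi(z)=\nu\{b:u(b)\le t,\ \sigma_H(b)\le z\}$. Then $M_t(A)=G_{|A|}(s_t(A))$, where
\[
G_n(z)=c_nz-\int_{-\infty}^zG_{n+1}(y)^-\,d\Phi(y).
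\]
In this case the problem of \citet{AV}, with lists and lotteries allowed, reduces to a sequence of one-dimensional integrals.

\subsection{Optimal mechanism under independent availability}

In the basic model, define for $P\in\F_t$
\[
\psi_t(P)=\E\,s_t(P_{>t}\cup A_{\le t}),
\]
where $P$ is held fixed and $A$ is drawn from the prior.

\begin{theorem}[Independent availability]\label{th:ind}
Consider the basic model with prior (a).
\begin{enumerate}[(i)]
\item Every promise $U$ satisfies $W(U)\le\E V_A(0)+\E\int_0^{U(A)}\psi_t(A)\,dt$.
\item The function $\psi_t(P)$ weakly decreases in $t$. The function
\[
U^I(P)=\sup\{t\in(0,\bar u(P)):\psi_t(P)>0\}
\]
is an optimal promise, and $W^*=\E V_A(0)+\E\int_0^{\bar u(A)}\psi_t(A)^+\,dt$.
\item $U^I(A)=U^*(A)$ almost surely.
\end{enumerate}
\end{theorem}

For a Poisson prior, \eqref{eq:minmax} gives the explicit expression
\[
\psi_t(P)=\sigma_H(o)-\int_{-\infty}^{\sigma_H(o)}\bigl(1-e^{-\Phi(z)}\bigr)\,dz,\qquad H=P_{>t},
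\]
with $\Phi$ as above. Whether the agent is lifted above $t$ does not depend on the low projects he discloses, so he loses nothing by disclosing them. The principal still uses them to deliver her promise.

\subsection{Comparison with simpler mechanisms}

Say that a promise has \emph{order $K$} if $U(A)=\max\{U(Q):Q\subseteq A,\ |Q|\le K\}$ for every $A$. Any mechanism that allows at most $K$ proposed projects induces a promise of order $K$. Permission sets, single-project lotteries, and the proposal-wide maximal-payoff mechanisms of \citet{GS} all have order one.

\begin{proposition}\label{pr:simple}
Consider the basic model with $D=[0,1]^2$, where a project is its payoff pair. Let the prior be Poisson, with an intensity whose density is bounded and bounded away from zero.
\begin{enumerate}[(i)]
\item Every optimal promise equals $U^I$ almost surely.
\item If $\bar u(P)>0$ and $v(a)<1$ for all $a\in P$, then $U^I(P)<\bar u(P)$. In particular, a lone project with $u>0$ and $v<1$ is rejected with positive probability.
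\item For every $K\ge1$, the supremum of $W$ over promises of order $K$ is strictly below $W^*$.
\end{enumerate}
\end{proposition}

Statement (ii) holds because the agent may have a project that he likes almost as much as his favorite and that the principal likes far more. A small chance of rejection brings that project out. Statement (iii) holds because different high projects are the best partners for different hidden low projects. A list can therefore have a higher expected slope than each of its proper parts.

\section{Extensions and discussion}

\subsection{The bound characterizes negative dependence}

\begin{proposition}\label{pr:converse}
Let $D$ be finite and $\mu>0$. The bound $W^*$ is attained for every specification of the option sets if and only if the prior is negatively dependent.
\end{proposition}

\begin{proof}
Sufficiency is Theorem~\ref{th:main}. If \eqref{eq:nd} fails, then by adding projects one at a time we find a set $A$, distinct $a,b\notin A$, and $r>0$ with
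\[
\frac{\mu(A+b)}{\mu(A)}<r<\frac{\mu(A+a+b)}{\mu(A+a)}.
\]
Let $C_o=\{(0,0),(1,1)\}$ and $C_b=\{(0,1+1/r)\}$, and give every other project the single option $(0,0)$. Let $0<t<1$ and $b\notin Q$. Then $Q$ has slope $1$ and no parent, while $Q+b$ has slope $-1/r$ and parent $Q$. So $M_t(Q)=\mu(Q)-\mu(Q+b)/r$, and $M_t(A)>0>M_t(A+a)$. By identity \eqref{eq:parts} below, attaining $W^*$ requires $U(A)>t\ge U(A+a)$ for almost every such $t$. No promise does this.
\end{proof}

\subsection{Positive dependence}

When inequality \eqref{eq:nd} is reversed, we do not have an explicit solution. We can show, however, that the reward for the worthless project in subsection~\ref{se:pre} disappears.

\begin{proposition}
Consider the basic model with $D$ finite, $\mu>0$, and $\mu(A\cup B)\mu(A\cap B)\ge\mu(A)\mu(B)$ for all $A,B$. There is an optimal promise $U$ such that, for all $P$ and $t>0$, $U(P)>t$ if and only if $U(P_{>t})>t$.
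\end{proposition}

\begin{proof}
For each $t$, maximize $\sum_{A\in\mathcal U}\mu(A)s_t(A)$ over families $\mathcal U\subseteq\F_t$ that are closed under taking supersets. The maximizers are closed under union and intersection, so there is a smallest one, $\mathcal U_t$.

Let $t<t'$. Since $\mathcal U_t\cup\mathcal U_{t'}$ is feasible at $t$, the sum of $\mu s_t$ over $\mathcal U_{t'}\setminus\mathcal U_t$ is nonpositive. So is the sum of $\mu s_{t'}$, by concavity. Hence $\mathcal U_t\cap\mathcal U_{t'}$ is optimal at $t'$, and $\mathcal U_{t'}\subseteq\mathcal U_t$. By \eqref{eq:minmax}, $\mathcal U_t$ is a right-continuous step function of $t$. Thus there is a promise $U$ with $\{U>t\}=\mathcal U_t$, and it is optimal by \eqref{eq:levels}.

Fix $t$ and let $g(H)=\Pr(A\in\mathcal U_t\mid A_{>t}=H)$. By the inequality of \citet{Holley}, the conditional law of $A_{\le t}$ stochastically increases in $H$, so $g$ is increasing. By the inequality of \citet{FKG}, an increasing and a decreasing function of $A_{\le t}$ have nonpositive covariance under that law. Therefore
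\[
\sum_{A\in\mathcal U_t}\mu(A)s_t(A)\le\sum_{A\in\F_t}g(A_{>t})\mu(A)s_t(A).
\]
The right side is the average, over $x\in(0,1)$, of the values of the feasible families $\{A:g(A_{>t})>x\}$. Almost all of these are therefore optimal and contain $\mathcal U_t$. So $g(A_{>t})=1$ for every $A\in\mathcal U_t$. Since $\mu>0$, membership in $\mathcal U_t$ depends only on $A_{>t}$.
\end{proof}

\subsection{Relation to worst-case regret}

Let $\underline u,v<1$. Suppose that $(1,v)$ is always available and that $(\underline u,1)$ is available with probability $q=v(1-\underline u)/(1-\underline uv)$. Then $\psi_t=0$ for $\underline u<t<1$. By Theorem~\ref{th:ind}, the optimum falls short of the first best by
\[
(1-q)(1-\underline u)v=\frac{(1-\underline u)\,v(1-v)}{1-\underline uv}.
\]
The maximum of this expression over $v\in[\underline v,1]$ is the minimax regret that \citet{GS} obtain for the domain $[\underline u,1]\times[\underline v,1]$. Their problem thus has a least favorable prior within the class solved here.

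\section{Conclusion}

Under negative dependence, Bayesian project choice has an explicit solution even though types are arbitrary finite sets. At each payoff level, the only deviation that has to be priced is hiding the pivot.

Several questions remain open. We do not solve the problem for positively dependent priors, such as a geometric number of i.i.d.\ projects. We do not claim that the recursion can be evaluated in polynomial time when there are many heterogeneous sources. Finally, the argument relies on a single project being chosen, and selecting a portfolio would require a substitute for the pivot.

\section{Proofs}

\subsection{Proof of Theorem~\ref{th:main}}

We drop the subscript $t$ when the level is fixed. The \emph{ancestors} of $B\in\F_t$ are $B$, its parent, its parent's parent, and so on. They form a chain under inclusion. We call $B$ a \emph{descendant} of each of them. For $Q\subseteq B$ with $Q\in\F_t$, let $[B]_Q$ be the smallest ancestor of $B$ that contains $Q$. Thus $B$ descends from $Q$ exactly when $[B]_Q=Q$.

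\begin{claim}\label{cl:pivot}
Let $Q\subseteq B$ with $Q\in\F_t$. If the pivot of $B$ lies in $Q\cup\{o\}$, then $s(Q)\le s(B)$. In any case, $s(Q)\le s([B]_Q)$.
\end{claim}

\begin{proof}
Let $\ell$ be the supporting line that defines the pivot of $B$. The concave function $V_Q-\ell$ is nonpositive. If the pivot lies in $Q\cup\{o\}$, this function vanishes at some point $x\le t$, so its right derivative at $t$ is nonpositive. This proves the first statement. The pivot of $[B]_Q$ lies in $Q\cup\{o\}$, since otherwise $[B]_Q$ would have a parent containing $Q$. This proves the second.
\end{proof}

For $Q\in\F_t$, let $\G_Q$ be the family of finite supersets of $Q$. We integrate over it by $\int_{\G_Q}f=\int_{L\cap Q=\emptyset}f(Q\cup L)\,dL$, which gives mass one to $Q$ itself. The definition of $dA$ implies the splitting formula
\begin{equation}\label{eq:split}
\iint_{A\cap L=\emptyset}g(A,L)\,dL\,dA=\int\sum_{A\subseteq B}g(A,B\setminus A)\,dB ,
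\end{equation}
and the same formula holds with $D\setminus Q$ in place of $D$.

\begin{claim}\label{cl:parts}
The virtual slope is well defined and finite, and it satisfies \eqref{eq:M}. Let $\G=\G_Q$ for some $Q\in\F_t$, and let $w$ be a bounded function on $\G$. Put $\hat w(B)=w(p_t(B))$ if $B$ has a parent in $\G$, and $\hat w(B)=0$ otherwise. Then
\begin{equation}\label{eq:parts}
\int_\G w\mu s=\int_\G\bigl[wM^++(\hat w-w)M^-\bigr].
\end{equation}
For almost every $t$, the same identity holds with $\G=\F_t$ and the measure $dA$.
\end{claim}

\begin{proof}
On $\G_Q$, concavity gives $|s|\le2\bar v/\min\{t,\bar u(Q)-t\}$. Let $M^n$ solve \eqref{eq:M} for the density $\mu(A)\mathbf 1\{|A|\le n\}$, with $M^n=0$ on sets with more than $n$ elements. Backward induction shows that $M^n(A)$ weakly decreases in $n$ for $n\ge|A|$. Together with \eqref{eq:split}, it also shows that
\[
|M^n(A)|\le\int_{\G_A}\mathbf 1\{B\text{ descends from }A\}\,\mu(B)|s(B)| ,
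\]
which is finite by \eqref{eq:reg}. So the limit $M$ exists and obeys the same bound. It satisfies \eqref{eq:M} by monotone convergence.

A set $B$ has at most $1+|B\setminus Q|$ ancestors in $\G_Q$. Hence $M$ is integrable on $\G_Q$, by \eqref{eq:split} and \eqref{eq:reg}. In the same way,
\[
\int_0^\infty\!\!\int_{\F_t}|M_t|\,dA\,dt\le4\bar v\,\E(1+|A|)<\infty .
\]
Now multiply \eqref{eq:M} by $w(A)$ and integrate over $\G$. Each set has at most one parent, so \eqref{eq:split} gives $\int_\G w\mu s=\int_\G wM+\int_\G\hat wM^-$. This is \eqref{eq:parts}.
\end{proof}

The next four claims assume that the prior is negatively dependent. Note that $M(Q)>0$ implies $\mu(Q)>0$.

\begin{claim}\label{cl:support}
If $Q\subseteq R\subseteq B$, $\mu(Q)>0$ and $\mu(B)>0$, then $\mu(R)>0$. Consequently, if $Q\subseteq R\in\F_t$, $\mu(Q)>0$ and $\mu(R)=0$, then $M(R)=0$.
\end{claim}

\begin{proof}
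By \eqref{eq:nd}, $\mu(B)\mu(Q)\le\mu(R)\,\mu(Q\cup(B\setminus R))$. In the second statement, $\mu$ therefore vanishes on all supersets of $R$.
\end{proof}

The following claim is the main step. It compares sets that may lie on different branches of the forest.

\begin{claim}\label{cl:compare}
Let $Q\subseteq R$ with $Q\in\F_t$. If $M(Q)>0$ and $s(R)\ge s(Q)$, then
\[
M(R)\ge\frac{\mu(R)}{\mu(Q)}\,M(Q).
\]
\end{claim}

\begin{proof}
Truncating $\mu$ at $n$ elements preserves \eqref{eq:nd}, and $M^n(Q)\ge M(Q)>0$ for $n\ge|R|$. It is therefore enough to prove the claim when $\mu$ vanishes on sets with more than $n$ elements, and then let $n\to\infty$. The argument does not use the fact that $\mu$ integrates to one.

We use backward induction on $|R|$, for all $Q$ at once. If $\mu(R)=0$, the claim follows from Claim~\ref{cl:support}. This covers $|R|>n$. So let $\mu(R)>0$. The induction hypothesis implies that, for all $Q'\subseteq R'$ in $\F_t$ with $|R'|>|R|$ and $\mu(R')>0$,
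\begin{equation}\label{eq:ih}
M(Q')>0\ \text{ and }\ s(R')\ge s(Q')\quad\Longrightarrow\quad M(R')>0 .
\end{equation}

Let $\T$ be the family of descendants $B$ of $R$ such that $\mu(B)>0$ and $M\le0$ at every ancestor of $B$ that strictly contains $R$. Then $R\in\T$. By Claim~\ref{cl:support}, the parent of any other member of $\T$ is in $\T$.

\medskip\noindent\emph{Step 1: $M(R)=\int_{\G_R}\mathbf 1_\T\,\mu s$.}
Apply \eqref{eq:parts} on $\G_R$ with $w=\mathbf 1_\T$. The set $R$ contributes $M(R)$. At any other member of $\T$, we have $M^+=0$ and $\hat w=w$. If $B\notin\T$ has its parent in $\T$, then $M(B)>0$ or $\mu(B)=0$, and in both cases $M(B)^-=0$. At all remaining sets, $\hat w=w=0$.

\medskip\noindent\emph{Step 2: If $R\subsetneq R'\subseteq B\in\T$, then $M(R')\le0$ and $s(R')<s(Q)$.}
Let $R''=[B]_{R'}$. Both $R'$ and $R''$ have positive density, by Claim~\ref{cl:support}. We have $M(R'')\le0$ by the definition of $\T$, and $s(R'')\ge s(R')$ by Claim~\ref{cl:pivot}. Applying \eqref{eq:ih} to the pair $(R',R'')$ shows that $M(R')\le0$. Applying it to the pair $(Q,R')$ then shows that $s(R')<s(Q)$.

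\medskip\noindent\emph{Step 3: If $R\subseteq B'\subseteq B\in\T$, then $B'\in\T$.}
By Claim~\ref{cl:pivot}, $s([B']_R)\ge s(R)\ge s(Q)$. Step 2 forces $[B']_R=R$, so $B'$ descends from $R$. The other two requirements follow from Claim~\ref{cl:support} and Step 2.

\medskip\noindent\emph{Step 4: If $L\cap R=\emptyset$ and $R\cup L\in\T$, then $s(Q\cup L)\le s(R\cup L)$, and $Q\cup L$ descends from $Q$.}
For $L=\emptyset$, the inequality is our hypothesis. Otherwise $R\cup L$ is a strict descendant of $R$, so its pivot lies in $L$, and Claim~\ref{cl:pivot} gives the inequality. Next, write $[Q\cup L]_Q=Q\cup L'$ with $L'\subseteq L$. By Step 3, $R\cup L'\in\T$. The inequality just proved and Claim~\ref{cl:pivot} give
\[
s(R\cup L')\ge s(Q\cup L')\ge s(Q).
\]
By Step 2, $L'=\emptyset$.

\medskip\noindent\emph{Step 5: Conclusion.}
For $L$ disjoint from $Q$, let
\[
w(Q\cup L)=\begin{cases}\mu(R\cup L)/\mu(Q\cup L),&\text{if }L\cap R=\emptyset\text{ and }R\cup L\in\T;\\0,&\text{otherwise.}\end{cases}
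\]
The denominator is positive by Claim~\ref{cl:support}. For $L\subseteq L'$ disjoint from $R$, condition \eqref{eq:nd} gives
\[
\mu(R\cup L')\,\mu(Q\cup L)\le\mu(R\cup L)\,\mu(Q\cup L').
\]
Together with Step 3, this shows that $w$ weakly decreases under inclusion. So $w$ is bounded, and $\hat w\ge w$ at every set that has a parent in $\G_Q$. By Step 4, $w$ vanishes at every set other than $Q$ that has no parent in $\G_Q$. Hence the integrand on the right of \eqref{eq:parts} is nonnegative on $\G_Q$, and it equals $w(Q)M(Q)$ at $Q$. By Steps 1 and 4,
\[
M(R)=\int_{\G_R}\mathbf 1_\T\,\mu s\ \ge\ \int_{\G_Q}w\mu s\ \ge\ w(Q)M(Q)=\frac{\mu(R)}{\mu(Q)}M(Q).\qedhere
\]
\end{proof}

Let $\cS_t$ be the family of sets that contain some $Q\in\F_t$ with $M_t(Q)>0$. It is closed under taking supersets.

\begin{claim}\label{cl:entry}
If $B\in\cS_t$ does not have a parent in $\cS_t$, then $M_t(B)\ge0$.
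\end{claim}

\begin{proof}
Take $Q\subseteq B$ with $M_t(Q)>0$. No parent of $B$ contains $Q$, so $B=[B]_Q$. Apply Claims~\ref{cl:pivot} and~\ref{cl:compare}.
\end{proof}

The forest changes with $t$. The next claim shows that the levels nevertheless fit together.

\begin{claim}\label{cl:nested}
If $0<t<t'$, then $\cS_{t'}\subseteq\cS_t$.
\end{claim}

\begin{proof}
Suppose not. Then there is $Q\notin\cS_t$ with $M_{t'}(Q)>0$. On $\G_Q$, let $w(B)=\mathbf 1\{B\notin\cS_t\}$. This function weakly decreases under inclusion, and $w(Q)=1$.

Apply \eqref{eq:parts} at level $t'$. If $B$ has a parent in $\G_Q$, then $\hat w(B)\ge w(B)$. If not, then $B=[B]_Q$, and $M_{t'}(B)\ge0$ by Claims~\ref{cl:pivot} and~\ref{cl:compare}. The integrand is thus nonnegative, and
\[
\int_{\G_Q}w\mu s_{t'}\ge M_{t'}(Q)>0.
\]

Now apply \eqref{eq:parts} at level $t$. We have $wM_t^+=0$ everywhere. If $\hat w(B)>w(B)$, then $B\in\cS_t$ while its parent is not, so $M_t(B)^-=0$ by Claim~\ref{cl:entry}. Therefore $\int_{\G_Q}w\mu s_t\le0$. Since $s_t\ge s_{t'}$ by concavity, this is a contradiction.
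\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(i) Let $U$ be a promise, and let $w=\mathbf 1\{U>t\}$ on $\F_t$. Since $U$ is increasing, $\hat w\le w$. By \eqref{eq:parts}, for almost every $t$,
\begin{equation}\label{eq:bound}
\int_{\F_t}w\mu s_t\le\int_{\F_t}wM_t^+\le\int_{\F_t}M_t^+ .
\end{equation}
Now use \eqref{eq:levels} and Proposition~\ref{pr:promise}.

(ii) We have $U^*(P)=\sup\{t:P\in\cS_t\}$. This function is increasing in $P$ and lies in $[0,\bar u(P)]$. By Claim~\ref{cl:nested}, the supremum may be taken over rational $t$, so $U^*$ is measurable. By the same claim, $\mathbf 1\{U^*(P)>t\}=\mathbf 1\{P\in\cS_t\}$ for every $t\ne U^*(P)$. We may therefore evaluate \eqref{eq:levels} with $w=\mathbf 1_{\cS_t}$. For this $w$, we have $wM_t^+=M_t^+$ by definition, and $(\hat w-w)M_t^-=0$ by Claim~\ref{cl:entry}. Identity \eqref{eq:parts} gives $W(U^*)=W^*$.

(iii) If $U$ is optimal, then \eqref{eq:bound} holds with equality for almost every $t$. For such $t$, the sets $Q$ with $M_t(Q)>0$ and $U(Q)\le t$ form a $dA$-null family. By \eqref{eq:split}, so do their supersets. Since $U$ is increasing, $U(A)>t$ for almost every $A\in\cS_t$. Integrating over $t$ gives $U\ge U^*$ almost surely.
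\end{proof}

\subsection{Proof of Theorem~\ref{th:ind}}

(i) Fix a promise $U$ and $t>0$, and condition on $A_{>t}=H\ne\emptyset$. The set $L=A_{\le t}$ is independent of $A_{>t}$. Write $s=s_t(H\cup L)$ and $g(L)=\mathbf 1\{U(H\cup L)>t\}$.

By \eqref{eq:minmax}, the event $\{s>z\}$ is empty for $z\ge\sigma_H(o)$. For smaller $z$, it is the event that $L$ misses $Z=\{b\text{ low}:\sigma_H(b)\le z\}$. The sets $L\cap Z$ and $L\setminus Z$ are independent, and $g$ is increasing, so
\[
\E\bigl[g(L)\mathbf 1\{s>z\}\bigr]=\E[g(L\setminus Z)]\Pr(s>z)\le\E[g(L)]\Pr(s>z).
\]
Since $s$ is bounded, integrating over $z$ gives $\E[g(L)s]\le\E[g(L)]\,\psi_t(H)$. Substitute this into \eqref{eq:levels}. Fubini's theorem applies because $\psi_t(A)$ is the conditional expectation of $s_t(A)$ given $A_{>t}$.

(ii) For $t<t'<\bar u(P)$, formula \eqref{eq:minmax} gives
\begin{equation}\label{eq:chain}
s_t(P_{>t}\cup A_{\le t})\ge s_t(P_{>t'}\cup A_{\le t})=s_{t'}(P_{>t'}\cup A_{\le t})\ge s_{t'}(P_{>t'}\cup A_{\le t'}).
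\end{equation}
So $\psi_t(P)$ weakly decreases in $t$. It weakly increases in $P$ by \eqref{eq:minmax}, so $U^I$ is a promise. For $A\in\F_t$ and $t\ne U^I(A)$, we have $U^I(A)>t$ if and only if $\psi_t(A)>0$. The latter event depends only on $A_{>t}$. Hence \eqref{eq:levels} gives
\[
W(U^I)=\E V_A(0)+\E\int_0^{\bar u(A)}\psi_t(A)^+\,dt,
\]
and $U^I$ is optimal by (i).

(iii) By (i) and (ii), every optimal promise is almost surely at least $U^I$. In particular $U^*\ge U^I$. Theorem~\ref{th:main}(iii) gives the reverse inequality.\qed

\subsection{Proof of Proposition~\ref{pr:simple}}

(i) Let $t<t'<\bar u(P)$ and $H=P_{>t'}$. Then $\sigma_H(o)\,t'<1$. So with positive probability $A_{\le t'}$ consists of one project $b$, with $u(b)>t$ and $v(b)>\sigma_H(o)u(b)$. On this event the last inequality in \eqref{eq:chain} is strict. Thus $\psi_t(P)$ strictly decreases in $t$. By Theorem~\ref{th:ind},
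\begin{equation}\label{eq:loss}
W^*-W(U)\ge\E\int_{U(A)}^{U^I(A)}\psi_t(A)\,dt .
\end{equation}
The inner integral is a nonnegative convex function of $U(A)$ that vanishes only at $U^I(A)$. This proves (i).

(ii) Let $\bar u=\bar u(P)$, and let $(\bar u,v)$ be the principal's best project in $P$ among those with $u=\bar u$. For $t$ close to $\bar u$, this project attains the maximum that defines $\sigma_{P_{>t}}$. The slope $s_t(P_{>t}\cup A_{\le t})$ is then at most $v/\bar u$. For $z>0$, it is below $-z$ exactly when $A$ meets
\[
Z(t,z)=\{b:\ u(b)\le t,\ v(b)>v+z(\bar u-u(b))\}.
\]
Hence
\[
\psi_t(P)\le\frac v{\bar u}-\int_0^\infty\bigl(1-e^{-\nu(Z(t,z))}\bigr)\,dz .
\]
For large $z$, the area of $Z(t,z)$ increases to $(1-v)^2/(2z)$ as $t\uparrow\bar u$. By monotone convergence, the integral tends to infinity. So $\psi_t(P)<0$ for some $t<\bar u$.

(iii) We first show that, with positive probability,
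\begin{equation}\label{eq:gap}
U^I(A)>\max\{U^I(Q):Q\subseteq A,\ |Q|\le K\}.
\end{equation}
By dominated convergence, $\psi_t(H)$ is jointly continuous in $t$ and the points of $H$ on the region $0<t<\min_{a\in H}u(a)$. Let $a_0=(1/2,1/2)$. Then $\psi_t(\{a_0\})\to1$ as $t\downarrow0$, and $\psi_t(\{a_0\})\to-\infty$ as $t\uparrow1/2$ by the proof of (ii). Let
\[
H=\{a_0,\dots,a_K\},\qquad a_j=\bigl(1/2+\varepsilon j,\ 1/2-\varepsilon^2j^2\bigr).
\]
For small $\varepsilon>0$, continuity gives $t^*\in(0,1/2)$ with $\psi_{t^*}(H)=0$.

The line through $a_j$ with slope $-2\varepsilon j$ lies strictly above the other points of $H$. Let $b$ be the point on this line with $u(b)=t^*/2$. For small $\varepsilon$, it is interior to $D$. We have
\[
\sigma_{H-a_j}(b)<\sigma_H(b)=-2\varepsilon j<\sigma_H(o),
\]
and the strict inequalities persist near $b$. With positive probability, $A_{\le t^*}$ is a single project near $b$, in which case removing $a_j$ strictly lowers the slope. Removing $a_j$ never raises the slope. Hence $\psi_{t^*}(H-a_j)<0$ for every $j$.

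For some $t$ slightly below $t^*$, we thus have $\psi_t(H)>0>\psi_t(H-a_j)$ for all $j$. These inequalities imply $U^I(H)>t\ge U^I(H-a_j)$. They persist when the points of $H$ are perturbed, which proves \eqref{eq:gap}.

Finally, suppose that promises $U_n$ of order $K$ satisfy $W(U_n)\to W^*$. By \eqref{eq:loss}, along a subsequence, $U_n(A)\to U^I(A)$ almost surely. The Poisson law is a constant multiple of $dA$. So by \eqref{eq:split}, almost surely this convergence holds at every subset of $A$ as well. Passing to the limit in the definition of order $K$ contradicts \eqref{eq:gap}.\qed

\begin{thebibliography}{99}

\bibitem[Abdi et al.(2026)]{ABHM}
Abdi, H., K. Banihashem, M. Hajiaghayi, and D. Mittal (2026). Optimal matroid prophets against almighty adversaries and delegation. arXiv:2611.30933.

\bibitem[Armstrong and Vickers(2010)]{AV}
Armstrong, M., and J. Vickers (2010). A model of delegated project choice. \emph{Econometrica} 78, 213--244.

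\bibitem[Bechtel and Dughmi(2021)]{BD}
Bechtel, C., and S. Dughmi (2021). Delegated stochastic probing. \emph{Proceedings of ITCS}. arXiv:2010.14718.

\bibitem[Cai et al.(2016)]{CDW}
Cai, Y., N. Devanur, and S. M. Weinberg (2016). A duality based unified approach to Bayesian mechanism design. \emph{Proceedings of STOC}.

\bibitem[Fortuin et al.(1971)]{FKG}
Fortuin, C., P. Kasteleyn, and J. Ginibre (1971). Correlation inequalities on some partially ordered sets. \emph{Communications in Mathematical Physics} 22, 89--103.

\bibitem[Gan and Li(2026)]{GL}
Gan, T., and Y. Li (2026). Screening for choice sets. arXiv:2601.15580.

\bibitem[Glazer and Rubinstein(2006)]{GR}
Glazer, J., and A. Rubinstein (2006). A study in the pragmatics of persuasion: A game theoretical approach. \emph{Theoretical Economics} 1, 395--410.

\bibitem[Guo and Shmaya(2023)]{GS}
Guo, Y., and E. Shmaya (2023). Regret-minimizing project choice. \emph{Econometrica} 91. arXiv:2309.00214.

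\bibitem[Harris(1960)]{Harris}
Harris, T. (1960). A lower bound for the critical probability in a certain percolation process. \emph{Proceedings of the Cambridge Philosophical Society} 56, 13--20.

\bibitem[Hart et al.(2017)]{HKP}
Hart, S., I. Kremer, and M. Perry (2017). Evidence games: Truth and commitment. \emph{American Economic Review} 107, 690--713.

\bibitem[Hochbaum and Queyranne(2003)]{HQ}
Hochbaum, D., and M. Queyranne (2003). Minimizing a convex cost closure set. \emph{SIAM Journal on Discrete Mathematics} 16, 192--207.

\bibitem[Holley(1974)]{Holley}
Holley, R. (1974). Remarks on the FKG inequalities. \emph{Communications in Mathematical Physics} 36, 227--231.

\bibitem[Jiang(2019)]{Jiang}
Jiang, S. (2019). Disclosure games with large evidence spaces. arXiv:1910.13633.

\bibitem[Kleinberg and Kleinberg(2018)]{KK}
Kleinberg, J., and R. Kleinberg (2018). Delegated search approximates efficient search. \emph{Proceedings of EC}, 287--302.

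\bibitem[Myerson(1981)]{My}
Myerson, R. (1981). Optimal auction design. \emph{Mathematics of Operations Research} 6, 58--73.

\bibitem[Nocke and Whinston(2013)]{NW}
Nocke, V., and M. Whinston (2013). Merger policy with merger choice. \emph{American Economic Review} 103, 1006--1033.

\bibitem[Pemantle(2000)]{Pem}
Pemantle, R. (2000). Towards a theory of negative dependence. \emph{Journal of Mathematical Physics} 41, 1371--1390.

\bibitem[Rappoport(2022)]{Rap}
Rappoport, D. (2022). Evidence and skepticism in verifiable disclosure games. Working paper.

\bibitem[Sher(2014)]{Sher}
Sher, I. (2014). Persuasion and dynamic communication. \emph{Theoretical Economics} 9, 99--136.

\end{thebibliography}

\end{document}
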